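\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dil}{Dil}

\allowdisplaybreaks[1]

\begin{document}

\title{Limit laws for free self-normalized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free, identically distributed random variables, with no assumption on their moments, we determine exactly when the self-normalized sums converge in distribution, and find all the limits. This solves the free version of the Logan--Mallows--Rice--Shepp problem. Either the variables are attracted to a strictly stable law, and the limit is a free stable variable normalized by its quadratic variation, or their tails are slowly varying and balanced, and the limit has a piecewise linear density. In particular, the limit is semicircular only for centered variables in the domain of attraction of the normal law, which is the free Gin\'e--G\"otze--Mason theorem. We also show that tight self-normalized sums are bounded in operator norm. The appendix solves a differential-difference equation needed in the proof.
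\end{abstract}

\maketitle

\section{Introduction}

Let $X_1, X_2, \ldots$ be free self-adjoint operators affiliated to a tracial $W^\ast$-probability space $(\mc{A}, \tau)$, all with the same distribution $\mu \neq \delta_0$. Their first two power sums and their \emph{self-normalized sum} are
\[
S_n = \sum_{i=1}^n X_i, \qquad Q_n = \sum_{i=1}^n X_i^2, \qquad U_n = Q_n^{-1/4} S_n Q_n^{-1/4}.
\]
We only consider $n$ with $n \mu(\R \setminus \set{0}) > 1$, and will see that $Q_n$ then has a bounded inverse. For independent variables, $U_n$ is essentially Student's statistic. The description of all $\mu$ for which it converges was conjectured by Logan, Mallows, Rice and Shepp \cite{LMRS} and proved by Chistyakov and G\"otze \cite{CG}. In this article we solve the same problem for free variables.

Some of the limits involve the variations introduced by Anshelevich and Wang \cite{AW}. Let $\set{X(t)}$ be a free L\'evy process written in its L\'evy--It\^o form \cite{BNT}, with a semicircular part of variance $at$ and a free Poisson random measure $M$. Its \emph{quadratic variation} is
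\[
X^{(2)}(t) = a t + \int_{(0,t] \times \R} x^2 \,dM.
\]
We write $T_+(x) = \mu((x, \infty))$, $T_-(x) = \mu((-\infty, -x))$ and $T = T_+ + T_-$. The following is the main result.

\begin{Thm}
\label{Thm:Main}
The sequence $U_n$ converges in distribution if and only if one of the following holds.
\begin{itemize}
\item[(a)] For some $b_n > 0$, $S_n / b_n$ converges in distribution to a law which is not a point mass.
\item[(b)] $T$ is positive and slowly varying at infinity, and $T_+(x)/T(x)$ has a limit $p$ as $x \to \infty$.
\end{itemize}
In case \textup{(a)}, let $\set{X(t)}$ be the free L\'evy process such that $S_n/b_n \to X(1)$ in distribution. Then the limit law of $U_n$ is the distribution of
\[
X^{(2)}(1)^{-1/4} \, X(1) \, X^{(2)}(1)^{-1/4}.
\]
In case \textup{(b)}, it has the density $2 p x \chf{[0,1]}(x) + 2 (1-p) \abs{x} \chf{[-1,0]}(x)$.
\end{Thm}

By the theorem of Bercovici and Pata (Theorem~\ref{Thm:BP} below), condition (a) does not change if the summands are taken to be independent. It says that $\mu$ is attracted, without centering, to a strictly stable law of some index $\alpha \in (0,2]$. This index can be recovered from the limit of $U_n$.

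\begin{Thm}
\label{Thm:Parameters}
In case \textup{(a)}, let $\nu$ be the limit law of $U_n$, and $p = \nu((0,\infty))$. Then
\[
\int x \,d\nu(x) = \frac{4 (1 + \alpha)}{3 \pi \alpha} \tan \bigl( \pi \alpha (p - \tfrac12) \bigr),
\]
and if $p = \frac12$,
\[
\lim_{\delta \downarrow 0} \frac{\nu([-\delta, \delta])}{2 \delta} = \frac{4}{\pi^2} \int_0^1 \sqrt{1 - h^\alpha} \,dh.
\]
Moreover, $\nu$ determines the distribution of $X(1)$ up to a dilation.
\end{Thm}

\begin{Cor}
\label{Cor:GGM}
$U_n$ converges in distribution to the standard semicircle law if and only if $\int_{[-x,x]} y^2 \,d\mu(y)$ is slowly varying at infinity and $\mu$ has mean zero.
\end{Cor}

The last result concerns tightness. For a finite measure $\rho$ on $\R$ and $h > 0$, denote
\[
\psi_\rho(h) = \int \frac{h^2 x^2}{1 + h^2 x^2} \,d\rho(x), \qquad
\chi_\rho(h) = \int \frac{h x}{1 + h^2 x^2} \,d\rho(x).
\]

\begin{Thm}
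\label{Thm:Tight}
The following three conditions are equivalent.
\begin{enumerate}
\item The distributions of $U_n$ are tight.
\item $\chi_\mu(h) = O(\psi_\mu(h))$ as $h \downarrow 0$.
\item $\limsup_{n \to \infty} \norm{U_n} < \infty$.
\end{enumerate}
\end{Thm}

\begin{Remark}
Thus all the limit laws in Theorem~\ref{Thm:Main} have compact support, however heavy the tails of $\mu$ are. Case (b) differs from its classical counterpart. For independent variables with slowly varying tails, one summand dominates the rest \cite{Dar}, and the limit is concentrated on $\set{-1, 1}$. The free limit is absolutely continuous.
\end{Remark}

\subsection*{Prior results}

The operators $U_n$ were introduced by Neufeld \cite{Neu}. She proved that they converge to the semicircle law, with rates in the Kolmogorov distance, for bounded summands and for unbounded ones under moment assumptions. Her summands need not be identically distributed. We know of no earlier necessary condition for the convergence of $U_n$, and of no earlier example of a limit other than the semicircle law.

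For independent variables, Corollary~\ref{Cor:GGM} corresponds to the theorem of Gin\'e, G\"otze and Mason \cite{GGM}. They also showed that tight self-normalized sums are uniformly sub-Gaussian, and Griffin \cite{Gri} gave a criterion for tightness. These are the models for Theorem~\ref{Thm:Tight}. From \cite{CG} we take the general plan of turning information about the limit law into a Tauberian problem for $\mu$. The classical computations, however, rest on the factorization of the joint Fourier--Laplace transform of $(S_n, Q_n)$, which has no free analog.

Our starting point is instead \cite{AW}. The idea of that article is to describe the power sums of a free triangular array as integrals against one free Poisson random measure, to realize these integrals in the form $s e s$ of \cite{NS} with $s$ semicircular, and to discard the large jumps on a projection of small trace. We use this description for the pair $(S_n, Q_n)$. It is also shown in \cite{AW} that the sums $\tilde{e}_k = \sum y_{i(1)} \cdots y_{i(k)}$, taken over indices with distinct neighbors, are polynomials in the power sums. Summed over $k$, that identity reads
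\begin{equation}
\label{Eq:AW}
\sum_{k \geqslant 0} \tilde{e}_k = \Bigl( 1 - \sum_i \frac{y_i}{1 + y_i} \Bigr)^{-1}.
\end{equation}
Its Poisson form expands the resolvents of both power sums in the same orthogonal system. We use it to compute three quantities: the mean of the self-normalized sum, the mass which its distribution gives to $(0, \infty)$, and, in the symmetric case, the density at zero. Each of them leads to a linear equation, and together these equations force regular variation.

Section~\ref{Sec:Background} collects the background and replaces $U_n$ by its compound Poisson version. Theorem~\ref{Thm:Tight} is proved in Section~\ref{Sec:Tight}, and the sufficiency of (a) and (b) in Section~\ref{Sec:Sufficient}. The three quantities are computed in Section~\ref{Sec:Functionals}. Section~\ref{Sec:Necessary} deduces the necessity, with the help of a result from the appendix.

\section{Background and the compound Poisson model}
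\label{Sec:Background}

\subsection{Affiliated operators}

The operators affiliated to $(\mc{A}, \tau)$ form a $\ast$-algebra, in which the square root is monotone on positive elements. If $a_n \to 0$ in probability and the distributions of $\abs{b_n}$ are tight, then $a_n b_n$ and $b_n a_n$ tend to zero in probability \cite{Nel}. The \emph{rank} of an operator is the trace of its support projection. For self-adjoint $a$ we write $\Pr(a \in B) = \tau[\chf{B}(a)]$ and $\iota(a) = \Pr(a > 0)$. By the minimax principle (see \cite[Section~3]{BV}),
\begin{equation}
\label{Eq:Inertia}
\iota(g^\ast a g) \leqslant \iota(a), \qquad \iota(a + b) \leqslant \iota(a) + \iota(b).
\end{equation}
So $\iota$ is monotone, is invariant under invertible congruences, and changes by at most the rank of a perturbation. In particular, for $V$ positive and invertible,
\begin{equation}
\label{Eq:Pencil}
\Pr(\pm V^{-1/2} S V^{-1/2} > r) = \iota(\pm S - r V).
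\end{equation}
We write $\Dil_h \rho$ for the image of a measure $\rho$ under $x \mapsto h x$.

\subsection{Limit theorems and Tauberian theorems}

The $\boxplus$-infinitely divisible law with generating pair $(\gamma, \sigma)$ is the one whose Cauchy transform $w = G(z)$, $z \in \C^+$, satisfies $z w = 1 + C(w)$, where
\begin{equation}
\label{Eq:C}
C(w) = \gamma w + \int \frac{w (x + w)}{1 - w x} \,d\sigma(x).
\end{equation}
Here $\gamma \in \R$, $\sigma$ is a finite measure on $\R$, and $C$ determines both \cite{BV}.

\begin{Thm}[\cite{BP}]
\label{Thm:BP}
For probability measures $\mu_n$ on $\R$, the weak convergence of $\mu_n^{\boxplus n}$ and that of $\mu_n^{\ast n}$ are both equivalent to the existence of a pair $(\gamma, \sigma)$ such that
\[
n \int \frac{x}{1 + x^2} \,d\mu_n(x) \to \gamma, \qquad \frac{n x^2}{1 + x^2} \,d\mu_n(x) \to d\sigma(x) \text{ weakly}.
\]
The limits are the free and the classical infinitely divisible laws with this generating pair.
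\end{Thm}

We state two classical theorems in their multiplicative form.

\begin{Thm}[Wiener; see {\cite[Section~4.8]{BGT}}]
\label{Thm:Wiener}
Let $\theta$ be bounded and measurable on $(0, \infty)$, and let $k \in L^1(0,\infty)$ satisfy $\int k(u) u^{is} \,du \neq 0$ for all real $s$. If $\int k(u) \theta(\eps u) \,du \to c \int k(u) \,du$ as $\eps \downarrow 0$, then the same holds with any other integrable function in place of $k$.
\end{Thm}

\begin{Thm}[Deny \cite{Den}]
\label{Thm:Deny}
Let $k$ be positive and integrable on $(0,1)$. Every positive continuous function on $(0,\infty)$ satisfying $f(u) = \int_0^1 f(u v) k(v) \,dv$ for all $u$ is a multiple of $u^r$, where $r$ is the unique real number with $\int_0^1 v^r k(v) \,dv = 1$.
\end{Thm}

\subsection{The compound Poisson model}

Let $\rho$ be a finite measure on $\R$, of total mass $\abs{\rho}$, with $\rho(\R \setminus \set{0}) > 1$. In a tracial $W^\ast$-probability space $(\mc{B}, \varphi)$ take three free elements: a standard semicircular $s$, a self-adjoint affiliated $\mathbf{x}$ with distribution $\rho / \abs{\rho}$, and a projection $e_0$ with $\varphi(e_0) = 1/\abs{\rho}$. Let $\tau = \abs{\rho} \varphi$, which is a state on $e_0 \mc{B} e_0$. Put
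\[
W = \abs{\rho}^{1/2} e_0 s, \qquad M(f) = W f(\mathbf{x}) W^\ast.
\]
By \cite{NS}, the joint free cumulants of the $s f(\mathbf{x}) s$ are the joint moments of the $f(\mathbf{x})$, and compression by a free projection of normalized trace $r$ multiplies the cumulants of order $k$ by $r^{k-1}$. So for bounded $f_i$, the free cumulant of $M(f_1), \ldots, M(f_k)$ in $(e_0 \mc{B} e_0, \tau)$ is $\int f_1 \cdots f_k \,d\rho$. Thus $M$ is the integral against a free Poisson random measure with intensity $\rho$, and functions with disjoint supports give free operators.

If $\rho(B) = m$, then $M(\chf{B})$ has the free Poisson distribution. Its support projection $e_B$ has trace $\min(m, 1)$, and its non-zero spectrum lies between $(1 - \sqrt{m})^2$ and $(1 + \sqrt{m})^2$. For $m < 1$, comparing traces shows that $W \chf{B}(\mathbf{x})$ is bounded below by $1 - \sqrt{m}$ on the range of $\chf{B}(\mathbf{x})$. Therefore, for real $g$ vanishing outside such a set $B$, the operator $M(g)$ is supported under $e_B$, and
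\begin{equation}
\label{Eq:Few-jumps}
\begin{gathered}
(1 - \sqrt{m})^2 M(g^2) \leqslant M(g)^2 \leqslant (1 + \sqrt{m})^2 M(g^2), \\
\iota(M(g)) = \rho(\set{g > 0}).
\end{gathered}
\end{equation}

The same family has a realization on the full Fock space of $L^2(\rho)$, with vacuum vector $\Omega$ \cite{GSS}:
\[
M(f) = a^+(f) + a^-(f) + a^0(f) + \int f \,d\rho.
\]
Here $a^+(f)$ tensors with $f$ on the left, $a^-(f)$ integrates the first factor against $f$, and $a^0(f)$ multiplies the first factor by $f$. The last two vanish on $\Omega$. The vacuum state is a faithful trace on the generated von Neumann algebra, and $b^\ast \Omega = J b \Omega$, where $J$ reverses and conjugates tensors. This realization shows that
\begin{equation}
\label{Eq:Norm}
\Bigl\Vert M(f) - \int f \,d\rho \Bigr\Vert \leqslant 2 \norm{f}_{2} + \norm{f}_\infty.
\end{equation}

\begin{Defn}
We denote $S = M(x)$, $Q = M(x^2)$, $V = Q^{1/2}$ and $U = V^{-1/2} S V^{-1/2}$, writing $S[\rho]$, $U[\rho]$ and so on when necessary. The distribution of $U[\rho]$ is $\nu[\rho]$.
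\end{Defn}

Since $Q \geqslant r^2 M(\chf{\set{\abs{x} > r}})$ for all $r > 0$, the inverse of $Q$ is bounded. Clearly $\nu[\Dil_h \rho] = \nu[\rho]$.

\begin{Remark}
\label{Remark:Truncation}
Let $S_r, Q_r, U_r$ be obtained by removing the jumps outside $[-r,r]$. The operators $S - S_r$, $Q - Q_r$ and $Q^{-1} - Q_r^{-1}$ have rank at most $\rho(\set{\abs{x} > r})$. Approximating the fourth root by polynomials, we get $\Vert Q^{-1/4} - Q_r^{-1/4} \Vert_2 \to 0$. Hence $U_r \to U$ in probability as $r \to \infty$. The convergence is uniform over any family of measures for which $\rho(\set{\abs{x} > r}) \to 0$ uniformly, the distributions of $S$ are tight, and $Q_r^{-1}$ is uniformly bounded for large $r$.
\end{Remark}

The next proposition shows that $U_n$ and $U[n \mu]$ are interchangeable in all our results.

\begin{Prop}
\label{Prop:Poissonization}
For all $r \geqslant 0$ and either choice of sign,
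\[
\Pr \bigl( \pm (1 - n^{-1/2}) U_n > r \bigr) \leqslant \Pr \bigl( \pm U[n \mu] > r \bigr) \leqslant \Pr \bigl( \pm (1 + n^{-1/2}) U_n > r \bigr).
\]
\end{Prop}

\begin{proof}
Take $\rho = n \mu$ and $A = M(1)/n$, so that $(1 - n^{-1/2})^2 \leqslant A \leqslant (1 + n^{-1/2})^2$. The initial projection of the partial isometry $P = M(1)^{-1/2} W$ is free from $\mathbf{x}$ and has normalized trace $1/n$. So the operators
\[
A^{-1/2} M(f) A^{-1/2} = n P f(\mathbf{x}) P^\ast,
\]
for bounded $f$, have the same joint cumulants as the sums $\sum_{i=1}^n f(X_i)$. The resulting trace-preserving isomorphism extends to affiliated operators. We may therefore assume that $S = A^{1/2} S_n A^{1/2}$ and $Q = A^{1/2} Q_n A^{1/2}$. In particular $Q_n^{-1}$ is bounded.

The positive operator $Y = A^{-1/2} V A^{-1/2}$ satisfies $Y A Y = Q_n$. By monotonicity of the square root,
\[
(1 - n^{-1/2}) Y \leqslant Q_n^{1/2} \leqslant (1 + n^{-1/2}) Y.
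\]
Since $\iota(\pm S - r V) = \iota(\pm S_n - r Y)$, the claim follows from \eqref{Eq:Pencil}.
\end{proof}

\section{Tightness}
\label{Sec:Tight}

\begin{Lemma}
\label{Lemma:Bound}
If $\psi_\rho(h) = 16$, then $S^2 \leqslant K^2 Q$ and $\norm{U} \leqslant K$, where $K = \abs{\chi_\rho(h)} + 14$. If instead $\psi_\rho(h) \leqslant \frac14$ and $\abs{\chi_\rho(h)} > 2r + 3$ for some $r \geqslant 0$, then $\Pr(\abs{U} > r) \geqslant \frac12$.
\end{Lemma}

\begin{proof}
After a dilation, $h = 1$. For the first claim let $f = x^2/(1 + x^2)$, so that $x = x/(1+x^2) + x f$. By \eqref{Eq:Norm},
\[
Q \geqslant M(f) \geqslant 7, \quad \norm{M \bigl( x/(1+x^2) \bigr)} \leqslant \abs{\chi_\rho(1)} + 9, \quad \norm{M(f^2)} \leqslant 25.
\]
Also $V^{-1} M(x f) = (V^{-1} W \mathbf{x}) (f(\mathbf{x}) W^\ast)$, and the two factors have norms at most $1$ and $5$. So $\norm{V^{-1} S} \leqslant K$, that is, $S^2 \leqslant K^2 Q$. It follows that $\pm S \leqslant \abs{S} \leqslant K V$.

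For the second claim let $B = \set{\abs{x} > 1}$ and $e = 1 - e_B$. Then
\[
\tau[e] \geqslant \tfrac12, \qquad \int_{B^c} x^2 \,d\rho \leqslant \tfrac12, \qquad \Bigl| \int_{B^c} x \,d\rho - \chi_\rho(1) \Bigr| \leqslant \tfrac14.
\]
Compression by $e$ removes the jumps in $B$. So \eqref{Eq:Norm} gives $\norm{e S e - \chi_\rho(1) e} \leqslant 3$ and $\norm{e V e} \leqslant \norm{e Q e}^{1/2} \leqslant 2$. Hence for one choice of sign, $e (\pm S - r V) e$ is bounded below by a positive multiple of $e$. Now use \eqref{Eq:Inertia} and \eqref{Eq:Pencil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Tight}]
We apply Lemma~\ref{Lemma:Bound} to $\rho = n \mu$. Assume (1), and for small $h$ take $n = \lfloor 1/(4 \psi_\mu(h)) \rfloor$. The second part of the lemma shows that $n \chi_\mu(h)$ is bounded, which is (2). Assume (2), and for large $n$ choose $h$ with $n \psi_\mu(h) = 16$. Then $h \to 0$, and the first part gives (3). Finally, (3) implies (1).
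\end{proof}

\section{Convergence in distribution}
\label{Sec:Sufficient}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, sufficiency of \textup{(a)}]
Let $\rho_n = n \Dil_{1/b_n} \mu$, and let $(\gamma, \sigma)$ be given by Theorem~\ref{Thm:BP}. It is the pair of a non-degenerate classical stable law. So $\sigma$ has no atoms outside zero, and $\lim_n \psi_{\rho_n}(h)$ is a positive multiple of $h^\alpha$. Fix $h$ for which this limit exceeds $17$. For $r$ and $n$ large, the function $f = \frac{h^2 x^2}{1 + h^2 x^2} \chf{[-r,r]}$ has $\rho_n$-integral at least $16$. Then \eqref{Eq:Norm} gives $Q_r[\rho_n] \geqslant h^{-2} M(f) \geqslant h^{-2}$.

For fixed $r$, the operators $S_r[\rho_n]$ and $Q_r[\rho_n]$ are uniformly bounded by \eqref{Eq:Norm}. Their joint free cumulants are the integrals $\int_{-r}^r x^k \,d\rho_n$, $k \geqslant 1$. These converge to the joint cumulants of the pair obtained from $(X(1), X^{(2)}(1))$ by removing the jumps outside $[-r,r]$. So $U_r[\rho_n]$ converges in distribution to the self-normalized version of that pair.

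The masses $\rho_n(\set{\abs{x} > r})$ tend to zero as $r \to \infty$, uniformly in $n$. In particular the distributions of $S[\rho_n]$ are tight. So Remark~\ref{Remark:Truncation} applies uniformly for large $n$, and its argument applies equally to the limiting pair. It remains to let $r \to \infty$.
\end{proof}

In case (b) the jumps live on many widely separated scales, and we split these off one at a time.

\begin{Lemma}
\label{Lemma:Splitting}
Let $\rho_n$ be compactly supported finite measures, with restrictions $\rho_n'$ to $B = \set{\abs{x} > 1}$ and $\rho_n''$ to $[-1,1]$. Write $S = S' + S''$ and $Q = Q' + Q''$ accordingly. Suppose that $\rho_n''(\R \setminus \set{0}) > 1$, and
\[
m_n = \abs{\rho_n'} \to m \in (0,1), \qquad \int \abs{x} \,d\rho_n'' \to 0, \qquad (S'')^2 \leqslant K^2 Q''
\]
with $K$ independent of $n$. Then, when tested against bounded continuous functions,
\[
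\nu[\rho_n] = \nu_n' + (1 - m_n) \Dil_{\sqrt{1 - m_n}} \nu \bigl[ \rho_n'' / (1 - m_n) \bigr] + o(1).
\]
Here $\nu_n'$ is a positive measure of mass $m_n$, which puts mass $\rho_n(\set{\pm x > 1})$ within distance $\sqrt{m_n}$ of $\pm 1$.
\end{Lemma}

\begin{proof}
Let $e = e_B$ and $e^\perp = 1 - e$, and put
\[
S_0 = S' + e^\perp S'' e^\perp, \quad V_0 = (Q' + e^\perp Q'' e^\perp)^{1/2}, \quad U_0 = V_0^{-1/2} S_0 V_0^{-1/2}.
\]
These operators commute with $e$. By \eqref{Eq:Few-jumps}, $\abs{S'}$ lies between $(1 - \sqrt{m_n}) V_0 e$ and $(1 + \sqrt{m_n}) V_0 e$. So by \eqref{Eq:Pencil}, the block $U_0 e$ contributes a measure $\nu_n'$ as described. The projection $e^\perp$ is free from $\set{S'', Q''}$. The compressions of these two operators are therefore distributed as $1 - m_n$ times the operators $S, Q$ of the measure $\rho_n''/(1 - m_n)$. Thus the distribution of $U_0$ is the sum in the statement. Also $U_0$ is uniformly bounded, since $(e^\perp S'' e^\perp)^2 \leqslant K^2 e^\perp Q'' e^\perp$.

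It remains to compare $U$ with $U_0$. The operators $V_0^{-1} e$ and $Q''$ are uniformly bounded, and $\tau[Q''] \to 0$. Hence
\[
\bigl\Vert S'' V_0^{-1/2} \bigr\Vert_2^2 \leqslant K^2 \left( \tau[V_0^{-1} e Q''] + \tau \bigl[ (e^\perp Q'' e^\perp)^{1/2} \bigr] \right) \to 0.
\]
As $S - S_0 = e S'' + e^\perp S'' e$, the operator $U_1 = V_0^{-1/2} S V_0^{-1/2}$ satisfies $\norm{U_1 - U_0}_2 \to 0$.

Next let $Y = (Q'')^{1/2} V_0^{-1}$. Then $Y$ is isometric on the range of $e^\perp$, while $Y e$ is uniformly bounded and $\norm{Y e}_2 \to 0$. Therefore
\[
Z = \abs{V V_0^{-1}}^2 = e + Y^\ast Y
\]
is uniformly bounded above and below, and $\norm{Z - 1}_2 \to 0$. The map $a \mapsto V a V_0^{-1}$ is a positive invertible operator on $L^2(\tau)$. Apply to it, at the vector $1$, the inequality $|t^{1/2} - t^{-1/2}| \leqslant |t - t^{-1}|$. With $E = |V^{1/2} V_0^{-1/2}|$, we get
\[
\norm{E - E^{-1}}_2 \leqslant \norm{V V_0^{-1} - V^{-1} V_0}_2 = \bigl\Vert Z^{1/2} - Z^{-1/2} \bigr\Vert_2 \to 0.
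\]
So $E^{-1} \to 1$ in probability. By the polar decomposition of $V^{1/2} V_0^{-1/2}$, the operator $U$ is unitarily equivalent to $E^{-1} U_1 E^{-1}$, and $E^{-1} U_1 E^{-1} - U_0 \to 0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, sufficiency of \textup{(b)}]
By Karamata's theorem,
\[
\int_{[-x,x]} \abs{y} \,d\mu(y) = o(x T(x)) \quad \text{as } x \to \infty.
\]
Splitting the next integral at a large multiple of $1/h$, and using $T(1/h) \leqslant 2 \psi_\mu(h)$, we deduce that
\begin{equation}
\label{Eq:Karamata}
\int \frac{h \abs{x}}{1 + h^2 x^2} \,d\mu(x) = o(\psi_\mu(h)) \quad \text{as } h \downarrow 0.
\end{equation}

Fix $k \geqslant 2$. Choose $x_{n,0}$ so large that $n T(x_{n,0}) \to 0$ and that restricting $n \mu$ to $[-x_{n,0}, x_{n,0}]$ changes $\nu[n \mu]$ by $o(1)$ in the L\'evy distance. Since $T(x-)/T(x) \to 1$, for $1 \leqslant i < k$ we can choose $x_{n,i}$ with $n T(x_{n,i}) \to i/k$. Put
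\[
u_{n,i} = n T(x_{n,i}) - n T(x_{n,0}), \qquad \rho_{n,i} = \frac{n}{1 - u_{n,i}} \, \mu|_{[-x_{n,i}, x_{n,i}]}.
\]
For $0 \leqslant i \leqslant k-2$, Lemma~\ref{Lemma:Splitting} applies to $\rho_{n,i}$ dilated by $1/x_{n,i+1}$, with $m = 1/(k-i)$. Only the bound on $(S'')^2$ needs comment. Before dilating, choose $h$ so that $\psi_{\rho_n''}(h) = 16$. Then $n \psi_\mu(h) \leqslant 17$ for large $n$, so $\chi_{\rho_n''}(h) \to 0$ by \eqref{Eq:Karamata}. Lemma~\ref{Lemma:Bound} now gives the bound.

The measure $\rho_n''/(1 - m_n)$ in this application is a dilation of $\rho_{n,i+1}$, so we may iterate. Up to $o(1)$, $\nu[n \mu]$ is then a sum of $k$ positive measures, each of mass $1/k + o(1)$. For $i \leqslant k - 2$, the $i$'th one puts masses $p/k + o(1)$ and $(1-p)/k + o(1)$ within distance $k^{-1/2} + o(1)$ of $\sqrt{1 - i/k}$ and $-\sqrt{1 - i/k}$, respectively. Letting $k \to \infty$, we see that $\nu[n \mu]$ converges to the law of $\pm \sqrt{u}$, where $u$ is uniform on $[0,1]$, and the sign is independent of $u$ and positive with probability $p$. This law has the stated density.
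\end{proof}

\section{The mean, the sign, and the density at zero}
\label{Sec:Functionals}

\subsection{Resolvents}

For $y \in L^2(\rho)$ with $\norm{y}_2 < 1$, denote $\xi(y) = \sum_{k \geqslant 0} y^{\otimes k}$. The following lemma is the Poisson form of \eqref{Eq:AW}, with $y^{\otimes k}$ in the role of $\tilde{e}_k$. Such geometric vectors go back to Haagerup's treatment of the $R$-transform \cite{Haa}.

\begin{Lemma}
\label{Lemma:Resolvent}
Let $g$ be bounded and $w \in \C \setminus \set{0}$. Suppose that $y = w g/(1 - w g)$ is bounded and $\norm{y}_2 < 1$. Then for $z = (1 + \int y \,d\rho)/w$,
\[
(z - M(g))^{-1} = w \, (1 - a^+(y))^{-1} (1 + a^0(y)) (1 - a^-(y))^{-1}.
\]
In particular, $(z - M(g))^{-1} \Omega = w \xi(y)$.
\end{Lemma}

\begin{proof}
Using $y (1 - w g) = w g$, we expand
\begin{multline*}
(1 - a^-(y)) (1 - a^0(w g)) (1 - a^+(y)) \\
= 1 - a^0(w g) - a^+(w g) - a^-(w g) + \int (y - w g) \,d\rho = w (z - M(g)).
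\end{multline*}
Each of the three factors is invertible, the middle one with inverse $1 + a^0(y)$.
\end{proof}

Let $\rho$ be compactly supported. For $w \in \C^-$ and $h > 0$ put
\begin{gather*}
y_w = \frac{w x}{1 - w x}, \qquad C_\rho(w) = \int y_w \,d\rho, \qquad H_\rho(w) = \frac{1 + C_\rho(w)}{w}, \\
v_h = - \frac{h^2 x^2}{1 + h^2 x^2}, \qquad q_\rho(h) = \frac{1 - \psi_\rho(h)}{h^2}.
\end{gather*}
Direct computation gives
\begin{equation}
\label{Eq:Ward}
C_\rho(-i h) = - \psi_\rho(h) - i \chi_\rho(h), \qquad \Im H_\rho(w) = \frac{\abs{\Im w}}{\abs{w}^2} \bigl( 1 - \norm{y_w}_2^2 \bigr).
\end{equation}
Applying the lemma with $g = x$ and with $g = x^2$, we obtain
\begin{align}
(H_\rho(w) - S)^{-1} \Omega & = w \, \xi(y_w) && \text{if } \Im H_\rho(w) > 0, \label{Eq:Resolvent-S} \\
(Q + q_\rho(h))^{-1} \Omega & = h^2 \xi(v_h) && \text{if } \psi_\rho(h) \leqslant 1. \label{Eq:Resolvent-Q}
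\end{align}
Finally, for any finite $\rho$, denote $\Theta_\rho(h) = \chi_\rho(h) + \int \arctan(h x) \,d\rho(x)$. Then $h \Theta_\rho'(h) = (h \chi_\rho(h))'$.

\begin{Prop}
\label{Prop:Mean}
If $\rho(\R \setminus \set{0}) > 16$, then
\[
\tau[V^{-1}] = \frac{4}{\pi} \int_0^\infty (1 - \psi_\rho(h))_+^{1/2} \,dh, \qquad
\tau[U] = \frac{1}{\pi} \int_0^1 \frac{\Theta_\rho(\psi_\rho^{-1}(u))}{\sqrt{1 - u}} \,du.
\]
\end{Prop}

\begin{proof}
Suppose first that $\rho$ has compact support. By \eqref{Eq:Resolvent-Q},
\[
\tau[(Q + q_\rho(h))^{-1}] = h^2, \qquad \tau[S (Q + q_\rho(h))^{-1}] = h^2 \int x (1 + v_h) \,d\rho = h \chi_\rho(h).
\]
In the formula $V^{-1} = \frac{2}{\pi} \int_0^\infty (Q + r^2)^{-1} \,dr$, substitute $r = \sqrt{1 - \psi_\rho(h)}/h$ and integrate by parts. The boundary terms vanish. We get the first formula, as well as
\[
\tau[U] = \tau[S V^{-1}] = \frac{2}{\pi} \int_0^\infty (1 - \psi_\rho(h))_+^{1/2} \, \Theta_\rho'(h) \,dh.
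\]
Both identities extend to general $\rho$ by Remark~\ref{Remark:Truncation}. Indeed, the operators $U_r$ are uniformly bounded for large $r$ by Lemma~\ref{Lemma:Bound}, and the derivatives of the corresponding functions $\Theta$ are dominated by $\int 2 \abs{x} (1 + h^2 x^2)^{-2} \,d\rho(x)$, which is integrable in $h$. One more integration by parts finishes the proof.
\end{proof}

\subsection{Cluster pairs}

For the rest of this section, assume that $U_n$ converges in distribution to $\nu$. Put
\[
p = \nu((0, \infty)), \qquad c = \frac{3 \pi}{4} \int x \,d\nu(x).
\]
Let $h_j \downarrow 0$, and for $t > 0$ let $\rho_{j,t} = \lfloor t / \psi_\mu(h_j) \rfloor \Dil_{h_j} \mu$ and $\rho_j = \rho_{j,1}$. Then $\nu[\rho_{j,t}] \to \nu$ for every $t$. By Theorem~\ref{Thm:Tight}, along a subsequence
\[
\chi_{\rho_j}(1) \to \gamma \in \R, \qquad \frac{x^2}{1 + x^2} \,d\rho_j \to d\sigma \text{ weakly on } [-\infty, \infty],
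\]
where $\sigma$ is a probability measure.

\begin{Defn}
Any $(\gamma, \sigma)$ obtained in this way is a \emph{cluster pair} of $\mu$. Its \emph{mass at infinity} is $m = \sigma(\set{-\infty, \infty})$.
\end{Defn}

If $g$ is continuous on $[-\infty, \infty]$, smooth near $0$, and $g(0) = 0$, then
\[
\int g \,d\rho_j \to g'(0) \gamma + \int \Bigl( g(x) - \frac{g'(0) x}{1 + x^2} \Bigr) \frac{1 + x^2}{x^2} \,d\sigma(x).
\]
So the functions $C_{\rho_j}, \psi_{\rho_j}, \chi_{\rho_j}, \Theta_{\rho_j}$ converge, locally uniformly together with their derivatives. We denote their limits by $C, \psi, \chi, \Theta$. The function $C$ is given by \eqref{Eq:C}, with the integrand equal to $-1$ at $\pm \infty$, and
\[
\psi(h) = \lim_{j \to \infty} \frac{\psi_\mu(h_j h)}{\psi_\mu(h_j)} = \int \frac{h^2 (1 + x^2)}{1 + h^2 x^2} \,d\sigma(x).
\]
Thus $\psi(0+) = m$ and $\psi(1) = 1$. If $m = 1$ then $\psi \equiv 1$, and otherwise $\psi' > 0$.

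By Remark~\ref{Remark:Truncation}, we may restrict the measures $\rho_{j,t}$ to large compact intervals without changing any of these limits, or the limit of $\iota(S)$. We do so whenever we use resolvents.

\begin{Prop}
\label{Prop:Mean-equation}
The function $\theta(u) = \Theta_\mu(\psi_\mu^{-1}(u))/u$ is bounded near zero, and for $0 < u_1 < u_2$,
\begin{equation}
\label{Eq:Average}
\lim_{\eps \downarrow 0} \int_{u_1}^{u_2} \theta(\eps u) \,du = c (u_2 - u_1).
\end{equation}
Every cluster pair with $m < 1$ satisfies
\begin{equation}
\label{Eq:Mean-equation}
(h \chi(h))' = c h \psi'(h).
\end{equation}
\end{Prop}

\begin{proof}
The function $\arctan x - x/(1+x^2)$ is bounded by a multiple of $x^2/(1+x^2)$. So $\Theta_\mu - 2 \chi_\mu = O(\psi_\mu)$, and $\theta$ is bounded near zero by Theorem~\ref{Thm:Tight}. The same theorem shows that $\tau[U[n \mu]] \to \int x \,d\nu$. By Proposition~\ref{Prop:Mean}, this means that
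\[
\int_0^1 \frac{u}{\sqrt{1-u}} \, \theta(\eps u) \,du \to \frac{4 c}{3} = c \int_0^1 \frac{u}{\sqrt{1-u}} \,du
\]
along $\eps = 1/n$. Since dilations are continuous in $L^1$, it also holds as $\eps \downarrow 0$. The Mellin transform of this kernel is the beta function $B(2 + i s, \frac12)$, which does not vanish. So Theorem~\ref{Thm:Wiener} gives \eqref{Eq:Average}.

If $m < 1$ and $m < u < \psi(\infty)$, then $\theta(\psi_\mu(h_j) u) \to \Theta(\psi^{-1}(u))/u$. Hence $\Theta = c \psi$, and we differentiate.
\end{proof}

\begin{Lemma}
\label{Lemma:Cluster}
Consider a cluster pair with $m < 1$. Let $0 < t < 1/m$, and $H_t(w) = (1 + t C(w))/w$.
\begin{enumerate}
\item The distributions of $S[\rho_{j,t}]$ converge vaguely to a measure $\lambda_t$. Its Cauchy transform $w = G_t(z)$ is the unique solution in $\C^-$ of $H_t(w) = z$, and satisfies
\begin{equation}
\label{Eq:N}
t \int \frac{\abs{w}^2 (1 + x^2)}{\abs{1 - w x}^2} \,d\sigma(x) < 1.
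\end{equation}
If $t \psi(\infty) > 1$, then $G_t$ is bounded on $\C^+$.
\item Let $\lambda$ be the $\boxplus$-infinitely divisible law with pair $(\gamma, \sigma|_{\R})$. Then
\[
\lambda_t = (1 - t m) \Dil_{1 - t m} \lambda^{\boxplus t/(1 - t m)}.
\]
\item There is a $K$ such that for large $j$, the operators of $\rho_j$ satisfy $Q \leqslant K^2 (1 + S^2)$ and $V \leqslant K (1 + \abs{S})$.
\item $\nu(\set{0}) = 0$, and $\iota(S[n \mu]) \to p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{Eq:Resolvent-S}, the Cauchy transform $G$ of any vague limit point satisfies $G(H_t(w)) = w$ whenever $\Im H_t(w) > 0$. Such $w$ exist, for example $w = -i h$ with $h$ small. So $G$ is uniquely determined and non-zero, and $H_t \circ G$ is the identity on $\C^+$ by analytic continuation. Inequality \eqref{Eq:N} is the limiting form of \eqref{Eq:Ward}. By Fatou's lemma, the lower limit of its left-hand side as $\abs{w} \to \infty$ is at least $t \psi(\infty)$. This proves (1). For (2), note that the Cauchy transform of the right-hand side also solves $H_t(w) = z$.

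For (3), choose $r$ so that $B = \set{\abs{x} > r}$ has $\limsup \rho_j(B) < 1$. By \eqref{Eq:Few-jumps}, $M(x^2 \chf{B})$ is at most a constant times $M(x \chf{B})^2$. By \eqref{Eq:Norm}, $S_r$ and $Q_r$ are uniformly bounded. Since $M(x \chf{B})^2 \leqslant 2 S^2 + 2 S_r^2$, we get the first inequality, and it implies the second.

By (3) and \eqref{Eq:Pencil}, $\Pr(\abs{U[\rho_j]} \leqslant \delta) \leqslant \Pr(\abs{S[\rho_j]} \leqslant 2 K \delta)$ for $\delta < 1/(2K)$. Since $G_1$ is bounded, $\lambda_1$ has no atoms, and so $\nu(\set{0}) = 0$. Finally, $\iota(S) = \iota(U)$.
\end{proof}

\subsection{The sign}

\begin{Prop}
\label{Prop:Sign}
For a cluster pair with $m < 1$, the function $C$ is analytic and real on the ray $e^{-i \pi p} \, (0, \infty)$. It is $O(1 + \abs{w}^2)$ on a sector containing this ray and the ray $-i \, (0, \infty)$ in its interior.
\end{Prop}

\begin{proof}
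Suppose $p = 1$. By Lemma~\ref{Lemma:Cluster}(2,4), all the convolution powers of $\lambda$ are supported on $[0, \infty)$. Theorem~\ref{Thm:BP}, applied to $\mu_n = \lambda^{\boxplus 1/n}$, shows that $\sigma((-\infty, 0)) = 0$. So $C$ is analytic on $\C \setminus [0, \infty)$ and real on the negative axis. The case $p = 0$ is symmetric. For every $p$, the growth bound follows from \eqref{Eq:C}, because on the sector in question $\abs{1 - w x}$ is bounded below by a multiple of $1 + \abs{w x}$ for real $x$ in the support of $\sigma$.

Now let $0 < p < 1$. For a compactly supported $\rho$, $z \in \C^+$ and $w = \tau[(z - S)^{-1}]$, we have
\[
\tau[\log(z - S)] = - \log w + z w - 1 + \int \log(1 - w x) \,d\rho(x).
\]
Indeed, since $H_\rho(w) = z$, both sides have derivative $w$, and their difference tends to zero at infinity. Take imaginary parts and pass to the limit. For $1/\psi(\infty) < t < 1/m$ and $w = G_t(i \eta)$, this gives
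\[
F(t, \eta) := \lim_{j \to \infty} \tau \bigl[ \arg(i \eta - S[\rho_{j,t}]) \bigr] = - \arg w + \eta \Re w + t L(w),
\]
where $L$ is the imaginary part of a primitive of $-C(w)/w$. The right-hand side is stationary in $w$ at $G_t(i \eta)$. This point depends smoothly on $t$, since $H_t'(G_t) G_t' = 1$. Therefore
\begin{equation}
\label{Eq:Envelope}
\frac{\partial}{\partial t} \, \frac{F(t, \eta)}{t} = \frac{\arg G_t(i \eta) - \eta \Re G_t(i \eta)}{t^2}.
\end{equation}
By Lemma~\ref{Lemma:Cluster}, $\abs{F(t, \eta) - \pi p} \leqslant \int \arctan(\eta/\abs{x}) \,d\lambda_t(x)$, which tends to zero as $\eta \downarrow 0$.

The set of limit points of $G_t(i \eta)$ as $\eta \downarrow 0$ is compact and connected. It does not contain $0$. Indeed, if $w = G_t(i \eta) \to 0$ along a sequence, then by \eqref{Eq:N} the integrands in \eqref{Eq:C} are bounded in $L^2(\sigma)$. So $C(w) \to -m$, which contradicts $1 + t C(w) = i \eta w$. The non-real limit points are zeros of $1 + t C$, and so are isolated. Thus either $G_t(i \eta)$ converges to such a zero $w_t$, or its argument converges to $0$ or to $-\pi$.

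Integrating \eqref{Eq:Envelope} in $t$ and letting $\eta \downarrow 0$, we find that $\lim_\eta \arg G_t(i \eta) = - \pi p$ for almost every $t$. For these $t$, the point $w_t$ lies on our ray and $C(w_t) = -1/t$. So the real-analytic function $\Im C$ has uncountably many zeros on the ray, and vanishes there.
\end{proof}

\subsection{The density at zero}

In this subsection we fix a cluster pair with $m < 1$ and $\chi \equiv 0$. The operators $S, Q, V, U$ are those of $\rho_j$, and
\[
\ell = \frac{4}{\pi} \int_0^1 \sqrt{1 - \psi(h)} \,dh = \lim_{j \to \infty} \tau[V^{-1}].
\]
The main point is that $V$ acts as the scalar $\ell$ on the part of the spectrum of $S$ near zero. This resembles quantum ergodicity on trees \cite{ALM}.

\begin{Lemma}
\label{Lemma:Ergodic}
Let $e = \chf{[-\eta, \eta]}(S)$. As $\eta \downarrow 0$,
\[
\lambda_1([-\eta, \eta]) \sim \frac{2 \eta}{\pi} \quad \text{and} \quad \limsup_{j \to \infty} \norm{e V e - \ell e}_2^2 = o(\eta).
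\]
\end{Lemma}

\begin{proof}
Since $C(-i h) = - \psi(h)$ and $\psi'(1) > 0$, the function $H_1$ has a simple zero at $-i$. Its local inverse continues $G_1$ analytically to a neighborhood of $0$, with $G_1(0) = -i$. This proves the first claim.

Write $\eta = (1 - \psi(h))/h$ with $h < 1$, and let
\[
w = -i h, \qquad y = y_w, \qquad R = (H_{\rho_j}(w) - S)^{-1}.
\]
Note that $H_{\rho_j}(w) \to i \eta$. Below, the symbols $O$ and $o$ refer to the limit in which first $j \to \infty$ and then $h \uparrow 1$. We have
\begin{equation}
\label{Eq:Overlaps}
\begin{gathered}
1 - \norm{y}_2^2 = 1 - \psi_{\rho_j}(h) = (1 + o(1)) \eta, \\
\int y^2 \,d\rho_j = w C_{\rho_j}'(w) - C_{\rho_j}(w) = 1 - \psi'(1) + o(1).
\end{gathered}
\end{equation}

\emph{Step 1: approximation.} As $j \to \infty$, we have $q_{\rho_j}(1) \to 0$ and $\norm{v_1}_2^2 \to \int \frac{x^2}{1 + x^2} \,d\sigma < 1$. So Lemma~\ref{Lemma:Resolvent} expresses $(Q + q_{\rho_j}(1))^{-1}$ as a series in the contractions $a^\pm(v_1)$, $a^0(v_1)$, which converges in norm uniformly in $j$. This has two consequences. First, $Q^{-1}$ is uniformly bounded. Second, for $f$ continuous on $[0, \infty]$ and $\eps > 0$, there is one polynomial in these three operators which is within $\eps$ of $f(Q)$ for all large $j$.

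\emph{Step 2: the average.} For $k \in (0,1)$ with $k \neq h$, formulas \eqref{Eq:Resolvent-S} and \eqref{Eq:Resolvent-Q} give
\begin{align*}
w^{-1} \tau \bigl[ (Q + q_{\rho_j}(k))^{-1} R \bigr] & = \frac{k^2}{1 - \int v_k y \,d\rho_j}, \\
h^{-2} \tau \bigl[ (Q + q_{\rho_j}(k))^{-1} (Q + q_{\rho_j}(h))^{-1} \bigr] & = \frac{k^2}{1 - \int v_k v_h \,d\rho_j}.
\end{align*}
Now $\Re y = v_h$. By partial fractions, $\int v_k \Im y \,d\rho_j$ is a fixed linear combination of $\chi_{\rho_j}(h)$ and $\chi_{\rho_j}(k)$, and so tends to zero. Thus the two expressions have the same limit in $j$. The constants and the resolvents span a dense subspace of $C[0, \infty]$. So for every real $f \in C[0, \infty]$,
\[
\frac{\tau[R^\ast f(Q) R]}{\tau[R^\ast R]} = \Re \bigl( w^{-1} \tau[f(Q) R] \bigr) = \tau[f(Q) Q^{-1}] + o(1).
\]
The distributions of $Q$ converge on $[0, \infty]$, by \eqref{Eq:Resolvent-Q}. Let $\ell(f) = \lim_j \tau[f(Q) Q^{-1}]$ and $b = f(Q) - \ell(f)$. Since $R$ is normal and $R^\ast \Omega = \bar{w} \xi(\bar{y})$, we have shown that
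\begin{equation}
\label{Eq:Centered}
(1 - \norm{y}_2^2) \ip{b \xi(y_1)}{\xi(y_1)} = o(1) \quad \text{for } y_1 \in \set{y, \bar{y}}.
\end{equation}

\emph{Step 3: the variance.} We claim that $\tau[b R_1 b R_2] = o(1/\eta)$ for $R_1, R_2 \in \set{R, R^\ast}$. Up to a bounded factor, this trace is $\ip{b \xi(y_2)}{J b \xi(y_1)}$ with $y_1, y_2 \in \set{y, \bar{y}}$. Replace $b$ by a polynomial $A$ from Step~1, of degree $d$, with $\norm{b - A} \leqslant \eps < 1$. The error is $O(\eps/\eta)$, with a constant depending only on $f$.

The operator $A$ only affects the first $d$ factors of a tensor. So the homogeneous components of $A \xi(y_i)$ are uniformly bounded, and the one of degree $k \geqslant 2d$ is $u_i \otimes y_i^{\otimes (k - 2d)}$, where $u_i$ is the component of degree $2d$. Since $J$ moves $u_1$ to the other end of the tensor, summing geometric series gives
\begin{gather*}
\ip{A \xi(y_2)}{J A \xi(y_1)} = O(1) + \frac{\langle u_2, \bar{y}_1^{\otimes 2d} \rangle \langle u_1, \bar{y}_2^{\otimes 2d} \rangle}{1 - \int y_1 y_2 \,d\rho_j}, \\
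\ip{A \xi(y_i)}{\xi(y_i)} = O(1) + \frac{\langle u_i, y_i^{\otimes 2d} \rangle}{1 - \norm{y}_2^2}.
\end{gather*}
If $y_1 = y_2$, the first expression is $O(1)$ by \eqref{Eq:Overlaps}. If $y_1 = \bar{y}_2$, then by the second expression and \eqref{Eq:Centered}, each factor in the numerator of the first is at most $\eps + o(1)$ in absolute value. As $\eps$ is arbitrary, the claim follows. For large $j$ we have $e \leqslant - 3 \eta \Im R$, and therefore
\[
\norm{e b e}_2^2 \leqslant 9 \eta^2 \, \tau[b (\Im R) b (\Im R)] = o(\eta).
\]

\emph{Step 4: the square root.} Take $f(x) = \min(\sqrt{x}, r)$. Then $0 \leqslant V - f(Q) \leqslant Q/r$. Hence $\abs{\ell(f) - \ell} \leqslant 1/r$, and for $\eta \leqslant 1$, Lemma~\ref{Lemma:Cluster}(3) gives $\norm{e (V - f(Q)) e} \leqslant 2 K^2 / r$. Since $\tau[e] = O(\eta)$ and $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{Prop}
\label{Prop:Density}
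For a cluster pair with $m < 1$ and $\chi \equiv 0$,
\[
\lim_{\delta \downarrow 0} \frac{\nu([-\delta, \delta])}{2 \delta} = \frac{4}{\pi^2} \int_0^1 \sqrt{1 - \psi(h)} \,dh.
\]
\end{Prop}

\begin{proof}
Fix $0 < \eps < \min(1, \ell)$ and put $\ell_\pm = (1 \pm \eps)(\ell \pm \eps)$. Fix $N > \max(\ell_+, 8K/\eps)$, with $K$ from Lemma~\ref{Lemma:Cluster}(3). Let $\eta = N \delta \leqslant 1$, let $e$ be as in the preceding lemma, and $e^\perp = 1 - e$. Since $V$ is positive,
\[
(1 - \eps) e V e - \eps^{-1} e^\perp V e^\perp \leqslant V \leqslant (1 + \eps) e V e + 2 \eps^{-1} e^\perp V e^\perp.
\]
Moreover,
\[
2 \eps^{-1} \delta \, e^\perp V e^\perp \leqslant 4 K \eps^{-1} N^{-1} \abs{S} e^\perp \leqslant \tfrac12 \abs{S} e^\perp,
\]
so the terms in the corner $e^\perp$ do not change the sign of $S$ there. In the corner $e$, the operator $e V e - \ell e$ is the sum of an operator of norm at most $\eps$ and one of rank at most $\varrho = \eps^{-2} \norm{e V e - \ell e}_2^2$. By \eqref{Eq:Inertia} and \eqref{Eq:Pencil},
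\[
\Pr(\pm S > \ell_+ \delta) - \varrho \leqslant \Pr(\pm U > \delta) \leqslant \Pr(\pm S > \ell_- \delta) + \varrho.
\]
Add the inequalities for the two signs, take complements, and let $j \to \infty$. By Lemma~\ref{Lemma:Ergodic}, for continuity points $\pm \delta$ of $\nu$,
\[
\frac{2 \ell_- \delta}{\pi} - o(\delta) \leqslant \nu([-\delta, \delta]) \leqslant \frac{2 \ell_+ \delta}{\pi} + o(\delta).
\]
This extends to all $\delta$ by monotonicity, and $\eps$ is arbitrary.
\end{proof}

\section{Domains of attraction}
\label{Sec:Necessary}

We continue to assume that $U_n$ converges in distribution to $\nu$.

\begin{Prop}
\label{Prop:Regular}
If some cluster pair has $m < 1$, then there is an $\alpha > 0$ such that every cluster pair has $\psi(h) = h^\alpha$.
\end{Prop}

\begin{proof}
\emph{The case $c \neq 0$.} Consider a cluster pair with $m < 1$, and let
\[
\omega = \pi (p - \tfrac12), \qquad f(\zeta) = - C(e^{\zeta - i \pi p}).
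\]
By Proposition~\ref{Prop:Sign} and the reflection principle, $f$ is real on $\R$, and is analytic and $O(1 + e^{2 \Re \zeta})$ on an open strip containing $\abs{\Im \zeta} \leqslant \abs{\omega}$. By \eqref{Eq:Ward},
\[
f(x \pm i \omega) = \psi(e^x) \pm i \chi(e^x).
\]
If $\omega$ were zero, we would have $\chi \equiv 0$, contradicting \eqref{Eq:Mean-equation}. So $\omega \neq 0$, and \eqref{Eq:Mean-equation} is the hypothesis of Proposition~\ref{Prop:Appendix}. Since $\psi$ is non-constant and bounded near zero, that proposition gives
\begin{equation}
\label{Eq:Two-modes}
\psi(h) = m + (1 - m) h^\alpha,
\end{equation}
where $\alpha > 0$ is the unique solution in $[0,2]$ of
\begin{equation}
\label{Eq:Alpha}
\frac{1 + \alpha}{\alpha} \tan(\omega \alpha) = c.
\end{equation}
In particular, $\alpha$ is the same for all such pairs. Formula \eqref{Eq:Two-modes} also holds when $m = 1$.

Now let $\beta(h) = h \psi_\mu'(h) / \psi_\mu(h)$. Every sequence $h_j \downarrow 0$ has a subsequence defining a cluster pair. So by \eqref{Eq:Two-modes}, all the limit points of $\beta$ at zero lie in $[0, \alpha]$, and
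\[
h \beta'(h) - \beta(h) (\alpha - \beta(h)) \to 0 \quad \text{as } h \downarrow 0.
\]
Therefore, near zero, $\beta$ crosses any given level in $(0, \alpha)$ in only one direction. It follows that $\beta$ has a limit $\beta_0$ at zero, and every cluster pair has $\psi(h) = h^{\beta_0}$. Comparing with \eqref{Eq:Two-modes} for a pair with $m < 1$, we get $\beta_0 = \alpha$.

\emph{The case $c = 0$.} For a cluster pair with $m < 1$, the function $h \chi(h)$ is constant by \eqref{Eq:Mean-equation}, and tends to zero as $h \downarrow 0$. So $\chi \equiv 0$. By Proposition~\ref{Prop:Density}, $\int_0^1 \sqrt{1 - \psi(h)} \,dh$ equals a number $\kappa > 0$ which depends only on $\nu$. For a pair with $m = 1$ this integral is zero. Thus the only possible limit points at zero of the continuous function
\[
h \mapsto \int_0^1 \sqrt{1 - \psi_\mu(h v)/\psi_\mu(h)} \,dv
\]
are $0$ and $\kappa$. The set of limit points is connected and contains $\kappa$, so the function converges to $\kappa$. Hence every cluster pair satisfies
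\[
\int_0^1 \sqrt{1 - \psi(h v)/\psi(h)} \,dv = \kappa \quad \text{for all } h > 0.
\]
Letting $h \to 0$ and $h \to \infty$ shows that $\psi(0+) = 0$ and $\psi(\infty) = \infty$. So $\psi$ is a homeomorphism of $(0, \infty)$. A change of variables and an integration by parts turn the last equation into
\[
\int_0^1 \psi^{-1}(u v) \frac{dv}{2 \sqrt{1 - v}} = \kappa \, \psi^{-1}(u) \quad \text{for all } u > 0.
\]
By Theorem~\ref{Thm:Deny}, $\psi^{-1}(u) = u^r$ with $r$ determined by $\kappa$. Take $\alpha = 1/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}, necessity]
Suppose first that some cluster pair has $m < 1$. By Proposition~\ref{Prop:Regular} and equation \eqref{Eq:Mean-equation}, every cluster pair has $m = 0$ and
\begin{equation}
\label{Eq:Stable}
C(-i h) = - \Bigl( 1 + \frac{i c \alpha}{1 + \alpha} \Bigr) h^\alpha.
\end{equation}
So there is only one cluster pair, and its $\sigma$ is a probability measure on $\R$. Define $b_n$ by $n \psi_\mu(1/b_n) = 1$. By Theorem~\ref{Thm:BP}, $S_n/b_n$ converges in distribution to the law with this generating pair. Since $\sigma \neq 0$, this law is not a point mass, and (a) holds.

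Now suppose that every cluster pair has $m = 1$. Then $\psi_\mu$ is slowly varying at zero. For each pair, $\chi(h) = \gamma h$, while $\chi$ is bounded by Theorem~\ref{Thm:Tight}. So $\gamma = 0$, and
\[
\rho_j(\set{\pm x > 1}) \to \sigma(\set{\pm \infty}), \qquad \Theta(1) = \frac{\pi}{2} \bigl( \sigma(\set{\infty}) - \sigma(\set{-\infty}) \bigr).
\]
It follows that as $h \downarrow 0$,
\[
T(1/h) \sim \psi_\mu(h), \qquad \Theta_\mu(h) = \frac{\pi}{2} (T_+ - T_-)(1/h) + o(\psi_\mu(h)).
\]
In particular $T$ is positive and slowly varying. The increments of $T_+ - T_-$ are dominated by those of $T$. Hence, uniformly for $1 \leqslant u \leqslant 1 + \delta$,
\[
\abs{u \theta(\eps u) - \theta(\eps)} \leqslant \frac{\pi}{2} \delta + o(1) \quad \text{as } \eps \downarrow 0.
\]
Together with \eqref{Eq:Average}, this shows that $\theta(\eps) \to c$. So $(T_+ - T_-)/T$ converges, and (b) holds.
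\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Parameters}]
In case (a), $\psi_\mu$ is regularly varying at zero, and its index is the index of stability. So this index is the $\alpha$ of Proposition~\ref{Prop:Regular}. If $c \neq 0$, we saw that $p \neq \frac12$. In this case \eqref{Eq:Alpha} is the formula for the mean, and it determines $\alpha$. If $c = 0$, then $\chi \equiv 0$, so $\lambda_1$ is a symmetric probability measure without atoms. Thus $p = \frac12$, and the formula for the mean holds trivially. The second formula is then Proposition~\ref{Prop:Density}, and its right-hand side is strictly increasing in $\alpha$. In both cases $\nu$ determines $c$ and $\alpha$, and by \eqref{Eq:Stable} also the stable law up to a dilation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:GGM}]
The stated condition is the classical criterion for sums of independent variables, divided by suitable $b_n$, to converge to the standard normal law. By Theorem~\ref{Thm:BP}, it holds if and only if $S_n/b_n$ converges to the standard semicircle law for some $b_n$. In that case $X^{(2)}(1) = 1$, and $U_n$ has the same limit by Theorem~\ref{Thm:Main}.

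Conversely, the semicircle law is not one of the limits in case (b). So if it is the limit of $U_n$, then (a) holds. By the last assertion of Theorem~\ref{Thm:Parameters}, $X(1)$ is a centered semicircular element.
\end{proof}

\appendix

\section{A differential-difference equation}

The following statement is proved by the usual Fourier method for convolution equations. What is specific to it is the location of the zeros of the symbol.

\begin{Prop}
\label{Prop:Appendix}
Let $0 < \abs{\omega} \leqslant \pi/2$ and $c \in \R$. Let $f$ be non-constant, analytic and $O(1 + e^{2 \Re \zeta})$ on an open horizontal strip containing $\abs{\Im \zeta} \leqslant \abs{\omega}$. Suppose that the functions
\[
f_1(x) = \frac{f(x + i \omega) + f(x - i \omega)}{2}, \qquad f_2(x) = \frac{f(x + i \omega) - f(x - i \omega)}{2 i}
\]
satisfy $f_2' + f_2 = c f_1'$ on $\R$. Then the equation $(1 + s) \tan(\omega s)/s = c$, whose left-hand side is read as $\omega$ at $s = 0$, has exactly one solution $\alpha \in [0,2]$. Moreover $f'' = \alpha f'$, and so $f_1'' = \alpha f_1'$.
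\end{Prop}

\begin{proof}
The hypothesis says that $\Delta(\partial) f = 0$, where
\[
\Delta(s) = (1 + s) \sin(\omega s) - c s \cos(\omega s) = \omega s \cos(\omega s) \bigl( g(s) - c/\omega \bigr)
\]
and
\[
g(s) = (1 + s) \frac{\tan(\omega s)}{\omega s} = \frac{2}{\omega^2} \sum_{k \geqslant 1} \frac{1 + s}{r_k^2 - s^2}, \qquad r_k = \frac{(k - \frac12) \pi}{\abs{\omega}}.
\]
The poles of $g$ in $\Re s \geqslant 0$ are not zeros of $\Delta$. In this half-plane,
\[
\Im \frac{1 + s}{r_k^2 - s^2} = \frac{r_k^2 + \abs{s}^2 + 2 \Re s}{\abs{r_k^2 - s^2}^2} \, \Im s.
\]
So $g$ is not real off the real axis, and $g' > 0$ on $[0, \infty)$ away from the poles. On $[0,2]$, we have $g \geqslant 1$ before the first pole and $g \leqslant 0$ after it, and there is no second pole. Thus $\Delta(s)/s$ has at most one zero $\alpha$ in the strip $0 \leqslant \Re s \leqslant 2$, and this zero is real and simple. Let $P(s) = s (s - \alpha)$ if there is such a zero, and $P(s) = s$ otherwise.

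On vertical strips, $\tan(\omega s) \to \pm i$ as $\abs{\Im s} \to \infty$, so $\abs{\Delta}$ grows exponentially. Therefore, for some $\eps > 0$, the function $P/\Delta$ is analytic and bounded on $-\eps \leqslant \Re s \leqslant 2 + \eps$. For $b > 0$ put
\[
k(\zeta) = \frac{1}{2 \pi i} \int_{\Re s = r} e^{b s^2 + s \zeta} \, \frac{P(s)}{\Delta(s)} \,ds,
\]
which does not depend on $r \in [-\eps, 2 + \eps]$. The function $k$ is entire. On horizontal strips, it and its derivatives are bounded by multiples of $\min(e^{-\eps \Re \zeta}, e^{(2 + \eps) \Re \zeta})$. So all the convolutions below converge, and we may shift contours and integrate by parts in them. If $\varphi_b$ is the Gaussian density of variance $2b$, then $\Delta(\partial) k = P(\partial) \varphi_b$, and
\[
0 = k \ast \Delta(\partial) f = (\Delta(\partial) k) \ast f = \varphi_b \ast P(\partial) f.
\]
Letting $b \downarrow 0$ gives $P(\partial) f = 0$. Since $f$ is not constant, $P$ has degree two, which is the assertion.
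\end{proof}

\end{document}
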